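\documentclass[11pt]{article}
\usepackage{geometry,amsthm,amsmath,amssymb,enumerate,hyperref}

\numberwithin{equation}{section}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rem}[equation]{Remark}

\newcommand{\Int}{{\rm Int}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oK}{\overline{K}}
\newcommand{\oD}{\overline{D}}
\newcommand{\tZ}{\widetilde{Z}}

\title{Pr\"ufer domains of integer-valued polynomials\\ on a subset of an arbitrary domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $D$ be an arbitrary integral domain with quotient field $K$. We determine all the subsets $S$ of $D$ for which $\Int(S,D)=\{f\in K[X]\mid f(S)\subseteq D\}$ is a Pr\"ufer domain. This happens exactly when $D$ is Pr\"ufer and $S$ is \emph{sparse}: outside a small ball around any $\alpha\in\oK$, the set $S$ is covered by finitely many balls which avoid $\alpha$, uniformly in the valuations over $D$. The theorem contains the criteria of Peruginelli and Park for valuation domains and that of Loper for $S=D$. It comes from a characterization of all the Pr\"ufer domains between $D[X]$ and $K[X]$ for a Pr\"ufer domain $D$. We show that the answer is not determined by the isomorphism classes of the pairs $(D_M,S)$, even for almost Dedekind domains. We also prove a conjecture of Peruginelli and Werner on integer-valued polynomials over algebras.

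\medskip
\noindent\emph{Keywords:} Pr\"ufer domain, integer-valued polynomial, pseudo-monotone sequence, patch topology, almost Dedekind domain.

\noindent\emph{MSC:} Primary 13F05; Secondary 13F20, 13A18.
\end{abstract}

\section{Introduction}

Pr\"ufer domains are the integral domains all of whose localizations at prime ideals are valuation domains. They are intersections of valuation domains, but so is every integrally closed domain, and it is usually hard to tell whether a given intersection is Pr\"ufer (see \cite{GilmPrufer,Roq,Olb}). A much studied test case is the ring
$$\Int(S,D)=\{f\in K[X]\mid f(S)\subseteq D\}$$
of integer-valued polynomials on a nonempty subset $S$ of a domain $D$ with quotient field $K$. The problem of finding the pairs $(S,D)$ for which this ring is Pr\"ufer is surveyed in \cite{LS}. So far it has been solved under strong restrictions on $S$ or on $D$.

On the side of $S$, the two extreme cases are known. For finite $S$, McQuillan \cite{McQ} proved that $\Int(S,D)$ is Pr\"ufer exactly when $D$ is. For $\Int(D)=\Int(D,D)$ the answer is due to Loper.

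\begin{Thm}\cite{Lop}\label{ThmLoper}
Let $D$ be a domain which is not a field. Then $\Int(D)$ is Pr\"ufer if and only if $D$ is an almost Dedekind domain with finite residue fields which satisfies the double-boundedness condition.
\end{Thm}

That condition bounds the ramification indices and the residue degrees above each prime of a subring $\Z$ or $\mathbb{F}_p[t]$ of $D$.

For general $S$, attention has focused on valuation domains $V$. Cahen, Chabert and Loper \cite{CCL} showed that it suffices for $S$ to be precompact, that is, finite modulo every nonzero ideal. Loper and Werner \cite{LW} showed that this is not necessary. Peruginelli then settled the case of rank one, using the pseudo-monotone sequences of Chabert \cite{Chab} (the definitions are recalled in \S\ref{local}).

\begin{Thm}\cite{Per}\label{ThmPer}
Let $V$ be a rank one valuation domain and $S\subseteq V$. Then $\Int(S,V)$ is Pr\"ufer if and only if no pseudo-monotone sequence in $S$ has a pseudo-limit in $\oK$.
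\end{Thm}

Park reduced arbitrary rank to this case (see also \cite[\S 2]{BC}).

\begin{Thm}\cite{Park}\label{ThmPark}
Let $V$ be a valuation domain and $S\subseteq V$. Then $\Int(S,V)$ is Pr\"ufer if and only if either $S$ is precompact, or $V$ has a prime $P$ of height one and $\Int(S,V_P)$ is Pr\"ufer.
\end{Thm}

In this paper we solve the problem with no restriction on $S$ or $D$. Write $B_w(a,\gamma)=\{x\in\oK\mid w(x-a)\geq\gamma\}$. We call $S$ \emph{sparse} over $D$ if for every $\alpha\in\oK$ and every nonzero $d\in D$ there are a finite set $F\subseteq\oK\setminus\{\alpha\}$ and an integer $n\geq1$ such that
\begin{equation}\label{cover}
S\subseteq B_w\bigl(\alpha,w(d)\bigr)\cup\bigcup_{t\in F}B_w\Bigl(t,\,w(t-\alpha)+\frac{w(d)}{n}\Bigr)
\end{equation}
for every valuation $w$ of $\oK$ which is nonnegative on $D$. Our main result, Theorem \ref{main}, states that
\begin{center}
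\emph{$\Int(S,D)$ is Pr\"ufer if and only if $D$ is Pr\"ufer and $S$ is sparse over $D$.}
\end{center}
It also gives an equivalent condition which involves neither valuations nor $\oK$, and it covers sets of algebraic elements.

It is essential that $F$ and $n$ do not depend on $w$. In view of the three theorems above, one might hope for a criterion made of the local conditions together with numerical bounds like those of Loper. We prove that there is none: two almost Dedekind domains can have isomorphic pairs $(D_M,S)$ at all the maximal ideals and yet give opposite answers (Theorem \ref{notlocal}). The local-global principle which does hold takes place in the patch closure of a family of valuation domains of $K(X)$ (Theorem \ref{general}).

As in \cite{Per}, we start from the fact that a ring in our class which is not Pr\"ufer lies in a residually transcendental valuation domain. We then depart from \cite{Per}, whose argument rests on Chabert's theorem that the polynomial closure is topological. That theorem fails for nonlocal domains \cite{Chab} and in higher rank \cite{PS}. Instead, we use \eqref{cover} to write down one polynomial which is integral at all the valuations at once and has a large derivative at $\alpha$. The construction applies to every integrally closed ring between $D[X]$ and $K[X]$. For $D=\Z$, such rings were classified by other methods by Loper and Tartarone \cite{LT}.

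The paper is arranged as follows. In \S\ref{prelim} we collect the results that we quote and the elementary properties of sparseness. In \S\ref{between} we characterize the Pr\"ufer domains between $D[X]$ and $K[X]$. In \S\ref{ivp} we prove the main theorem, relate it to Theorems \ref{ThmLoper}--\ref{ThmPark}, and apply it to subsets of algebras, where we prove the conjecture stated in \cite[\S 1]{PW}. The examples are in \S\ref{examples}.

\section{Preliminaries}\label{prelim}

Throughout, $D$ is a domain with quotient field $K$, $\oK$ is an algebraic closure of $K$, and $\oD$ is the integral closure of $D$ in $\oK$. The group $G={\rm Aut}(\oK/K)$ acts on $\oK(X)$ through the coefficients. The extensions of a valuation from $K$ to $\oK$, or from $K(X)$ to $\oK(X)$, form one $G$-orbit. Valuations may be trivial or of any rank, and we identify equivalent ones. The ring of a valuation $w$ is denoted by $W$, and $w$ is \emph{over $D$} if $D\subseteq W$. Value groups of $\oK$ are divisible, so $w(d)/n$ makes sense.

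We use the following standard facts \cite[\S\S 22, 26]{Gilmer}. Overrings of a Pr\"ufer domain, and its quotients by prime ideals, are Pr\"ufer. Its valuation overrings are its localizations at primes. If $D$ is integrally closed and $D'$ is its integral closure in an algebraic extension of $K$, then $D$ is Pr\"ufer if and only if $D'$ is.

\subsection{Valuations of a field of rational functions}

For a valuation $w$ of $\oK$, an element $\alpha\in\oK$ and a value $\gamma\in w(\oK^*)$, the formula
$$w_{\alpha,\gamma}\Bigl(\sum_i a_i(X-\alpha)^i\Bigr)=\min_i\{w(a_i)+i\gamma\}$$
defines a valuation of $\oK(X)$, with ring $W_{\alpha,\gamma}$. We quote two classical results.

\begin{Thm}\cite[Ch.\ VI, \S 5, Theorem 10]{ZS}\label{ThmZS}
Let $Q$ be a prime of an integrally closed domain $R$ such that $R_Q$ is not a valuation domain. Then $R$ has a valuation overring with center $Q$ whose residue field is transcendental over the quotient field of $R/Q$.
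\end{Thm}

\begin{Thm}\cite{AP}\label{ThmAP}
Let $u$ be a valuation of $\oK(X)$ with restriction $w$ to $\oK$. If the residue field of $u$ is transcendental over that of $w$, then $u=w_{\alpha,\gamma}$ for some $\alpha\in\oK$ and $\gamma\in w(\oK^*)$.
\end{Thm}

The \emph{patch topology} on the set of valuation domains of a field $L$ is the coarsest topology in which the sets $\{U\mid x\in U\}$, $x\in L$, are open and closed. It is compact (see \cite{FFL}), and restriction to a subfield is continuous.

In what follows, $Z$ denotes a set of valuation domains of $K(X)$ containing $D[X]$, and $\tZ$ is the set of all their extensions to $\oK(X)$. We put
$$R(Z)=K[X]\cap\bigcap_{U\in Z}U.$$
By Krull's theorem, these are exactly the integrally closed rings between $D[X]$ and $K[X]$.

\subsection{Sparse families and sparse sets}

\begin{Def}
The family $Z$ is \emph{sparse} if for every $\alpha\in\oK$ and every nonzero $d\in D$ there are a finite set $F\subseteq\oK\setminus\{\alpha\}$ and an integer $n\geq1$ such that each $u\in\tZ$ satisfies
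\begin{equation}\label{coveru}
u(X-\alpha)\geq u(d)\qquad\text{or}\qquad u(X-t)\geq u(t-\alpha)+\frac{u(d)}{n}\ \text{ for some }t\in F.
\end{equation}
A subset $S$ of $\oD$ is \emph{sparse over $D$} if for all such $\alpha$ and $d$ there are $F$ and $n$ such that \eqref{cover} holds for every valuation $w$ of $\oK$ over $D$. In both situations we call $(F,n)$ a \emph{cover} for $(\alpha,d)$.
\end{Def}

\begin{Rem}\label{basic}
The following observations apply equally to \eqref{cover}, with $w(s-t)$ in place of $u(X-t)$.
\begin{enumerate}[(a)]
\item Condition \eqref{coveru} persists if we enlarge $F$ or $n$, or replace $u$ by a coarsening.
\item The valuations with $u(d)=0$ can be ignored. Indeed $u(X)\geq0$, so the first inequality holds if $u(\alpha)\geq0$. If $u(\alpha)<0$, the second holds for $t=0$, which we may add to $F$.
\item Suppose that $u(X-t)\geq2u(d)$ for some $t\in F\cup\{\alpha\}$. Then \eqref{coveru} holds: the first inequality if $u(t-\alpha)\geq u(d)$, and the second otherwise.
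\item If $u(d)>0$, the second inequality implies $u(X-t)>u(t-\alpha)=u(X-\alpha)$.
\end{enumerate}
\end{Rem}

We say that $S\subseteq\oD$ is \emph{uniformly precompact} if for every nonzero $d\in D$ there is a finite set $F\subseteq\oK$ such that $S\subseteq\bigcup_{t\in F}B_w(t,w(d))$ for all $w$ over $D$. Applying this to $d^2$ and using Remark \ref{basic}(c), we see that uniformly precompact sets are sparse.

\begin{Lemma}\label{conj}
Let $Z_0\subseteq\tZ$ contain an extension of each member of $Z$. If for every $(\alpha,d)$ there is a pair $(F,n)$ such that \eqref{coveru} holds for all $u\in Z_0$, then $Z$ is sparse.
\end{Lemma}
\begin{proof}
Given $(\alpha,d)$, choose such a pair for each of the finitely many conjugates of $\alpha$. Let $n$ be the largest of the integers. Let $F$ consist of all the conjugates of the elements of the finite sets, except $\alpha$. Every member of $\tZ$ has the form $u\circ\sigma$ with $u\in Z_0$ and $\sigma\in G$. Now \eqref{coveru} for $u$, $\sigma\alpha$ and $t$ is the same condition as \eqref{coveru} for $u\circ\sigma$, $\alpha$ and $\sigma^{-1}t$.
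\end{proof}

For $S\subseteq\oD$ put $\Int_K(S,\oD)=\{f\in K[X]\mid f(S)\subseteq\oD\}$. This ring equals $\Int(S,D)$ when $D$ is integrally closed and $S\subseteq D$. For $s\in S$ and a valuation $w$ of $\oK$ over $D$, let $W_s$ be the valuation domain of the functions $\varphi\in\oK(X)$ which have no pole at $s$ and satisfy $\varphi(s)\in W$. Let $Z_S$ be the set of all the rings $W_s\cap K(X)$.

\begin{Lemma}\label{translate}
We have $R(Z_S)=\Int_K(S,\oD)$. Moreover, $Z_S$ is sparse if and only if $S$ is sparse over $D$.
\end{Lemma}
\begin{proof}
The equality holds because $\oD$ is the intersection of the rings $W$. If $e^n=d$, condition \eqref{coveru} says that the ring of $u$ contains one of the polynomials
$$\frac{X-\alpha}{d},\qquad \frac{X-t}{e\,(t-\alpha)}\quad(t\in F).$$
For the ring $W_s$, this means that $s$ belongs to the right-hand side of \eqref{cover}. Apply Lemma \ref{conj}, with $Z_0$ the set of all the $W_s$.
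\end{proof}

\section{Pr\"ufer domains between $D[X]$ and $K[X]$}\label{between}

In this section $D$ is a Pr\"ufer domain and $R=R(Z)$. The first lemma is taken from \cite[\S 3]{Per}. We repeat the argument because we need the valuation $w$ to be nontrivial.

\begin{Lemma}\label{obstruction}
If $R$ is not Pr\"ufer, then $R\subseteq W_{\alpha,\gamma}$ for some nontrivial valuation $w$ of $\oK$ over $D$, some $\alpha\in W$ and some $\gamma\in w(\oK^*)$.
\end{Lemma}
\begin{proof}
Choose a prime $Q$ such that $R_Q$ is not a valuation domain, and let $P=Q\cap D$. Then $P\neq0$, since otherwise $R_Q$ would be a local overring of $K[X]$. Let $U$ be given by Theorem \ref{ThmZS}. As $D$ is Pr\"ufer, $U\cap K=D_P$. The residue field of $D_P$ embeds in the quotient field of $R/Q$, so the residue field of $U$ is transcendental over it.

Extend $U$ to a valuation $u$ of $\oK(X)$. Its restriction $w$ to $\oK$ extends $D_P$, so $w$ is nontrivial and its residue field is algebraic over that of $D_P$. Theorem \ref{ThmAP} gives $u=w_{\alpha,\gamma}$. Finally, $X\in R$ gives $\min\{w(\alpha),\gamma\}\geq0$.
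\end{proof}

\begin{Lemma}\label{integral}
If $f\in\oK[X]$ satisfies $u(f)\geq0$ for all $u\in\tZ$, then $f$ is integral over $R$.
\end{Lemma}
\begin{proof}
The set $\tZ$ is $G$-stable, so the conjugates $f_1,\dots,f_r$ of $f$ satisfy the same hypothesis. A suitable power of $\prod_i(T-f_i)$ has coefficients in $K[X]$ (the power accounts for inseparability). These coefficients have nonnegative value at each $u\in\tZ$, so they belong to $R$.
\end{proof}

The next proposition is the main step. It may be seen as a uniform version of the fact that, in rank one, polynomials separate a point from finitely many balls \cite{Chab}.

\begin{Prop}\label{separate}
Suppose that $Z$ is sparse. Let $w$ be a valuation of $\oK$ over $D$, let $\alpha\in W$, and let $d\in D$ be nonzero. Then there exists $f\in\oK[X]$, integral over $R$, such that $w(f'(\alpha))=-w(d)$.
\end{Prop}
\begin{proof}
Let $(F,n)$ be a cover for $(\alpha,d)$. Put $Y=X-\alpha$, $T=\{t-\alpha\mid t\in F\}$ and $\tau_0=d$. List the elements of $T$ of value at most $w(d)$ as $\tau_1,\dots,\tau_r$, in such a way that
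$$w(\tau_0)\geq w(\tau_1)\geq\dots\geq w(\tau_r),$$
and let $T'$ be the rest of $T$. The finitely many elements
$$\alpha,\qquad \tau_i/\tau_j\ \ (0\leq i<j\leq r),\qquad \tau/d\ \ (\tau\in T')$$
belong to $W$, which is a localization of the Pr\"ufer domain $\oD$. Hence some $b\in\oD$ with $w(b)=0$ multiplies all of them into $\oD$. Define
$$g_0=\frac Yd,\quad m_0=1,\qquad g_j=1-\frac{Y}{\tau_j},\quad m_j=n(m_0+\dots+m_{j-1})\quad(1\leq j\leq r).$$
Let $N=m_0+\dots+m_r$, $g=\prod_{j=0}^rg_j^{m_j}$ and $f=b^{2N}g$. Then $f'(\alpha)=b^{2N}/d$ has the required value. By Lemma \ref{integral}, it remains to prove that $u(g)\geq-2Nu(b)$ for every $u\in\tZ$, whether or not $u$ extends $w$.

Fix $u$, and put $\beta=u(b)\geq0$ and $\delta=u(d)\geq0$. As $u$ is nonnegative on $\oD[X]$, the choice of $b$ gives
$$u(Y)\geq-\beta,\qquad u(\tau_j)\leq u(\tau_i)+\beta\ \ (i\leq j),\qquad u(\tau)\geq\delta-\beta\ \ (\tau\in T').$$
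In particular $u(\tau_j)\leq\delta+\beta$, and therefore
\begin{equation}\label{crude}
u(g_j)\geq-\delta-2\beta\qquad(0\leq j\leq r).
\end{equation}
By \eqref{coveru}, either $u(Y)\geq\delta$, or $u(1-Y/\tau)\geq\delta/n$ for some $\tau\in T$. The latter inequality implies $u(Y)\geq u(\tau)$. We distinguish two cases.

Suppose first that $u(Y)\geq\delta$, or that the latter inequality holds for some $\tau\in T'$. Then $u(Y)\geq\delta-\beta$, so $u(Y/\tau_j)\geq-2\beta$ for $0\leq j\leq r$. Thus $u(g_j)\geq-2\beta$ for all $j$, and $u(g)\geq-2N\beta$.

Otherwise $u(g_i)\geq\delta/n$ for some $i\geq1$. Then $u(Y)\geq u(\tau_i)$, so $u(g_j)\geq-\beta$ for $j>i$. Using \eqref{crude} for $j<i$, we get
$$u(g)\geq m_i\frac{\delta}{n}-(m_0+\dots+m_{i-1})\delta-2N\beta=-2N\beta.\qedhere$$
\end{proof}

\begin{Thm}\label{general}
Let $D$ be a Pr\"ufer domain and let $Z$ be any set of valuation domains of $K(X)$ containing $D[X]$. For $R=R(Z)$ the following conditions are equivalent:
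\begin{enumerate}[i)]
\item $R$ is a Pr\"ufer domain.
\item For every irreducible $q\in K[X]$, monic or not, there is $g\in K[X]$ such that $q+q^2g\in R$.
\item $Z$ is sparse.
\item $K[X]\cap U$ is a Pr\"ufer domain for every $U$ in the patch closure of $Z$.
\end{enumerate}
\end{Thm}
\begin{proof}
i) $\Rightarrow$ ii). The fractional ideal $I=R+qR$ is invertible, so $1=h-qg$ with $h,g\in I^{-1}$. Since $1\in I$, we have $g\in R\subseteq K[X]$. Moreover $q+q^2g=qh\in R$.

ii) $\Rightarrow$ iii). Fix $(\alpha,d)$. Let $p$ be the monic minimal polynomial of $\alpha$ over $K$, of degree $m$. Apply ii) to $q=p/d^{2m+1}$ and put $h=1+qg$. Then $h(\alpha)=1$ and $ph\in d^{2m+1}R$. Let $F$ be the set of roots of $ph$ other than $\alpha$, and let $n=\max\{1,\deg h\}$.

Let $u\in\tZ$ with $u(d)>0$. Then $u(p)\geq2m\,u(d)$ or $u(h)\geq u(d)$. In the first case some root $t$ of $p$ satisfies $u(X-t)\geq2u(d)$, and Remark \ref{basic}(c) applies. In the second case we write
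$$h=\prod_t\frac{X-t}{\alpha-t},$$
where $t$ runs over the roots of $h$ with multiplicity. The product is not empty, and one of its factors has value at least $u(d)/n$. In both cases \eqref{coveru} holds. By Remark \ref{basic}(b), $Z$ is sparse.

iii) $\Rightarrow$ i). Suppose that $R$ is not Pr\"ufer, and take $w,\alpha,\gamma$ as in Lemma \ref{obstruction}. Since $w$ is nontrivial and $\oK/K$ is algebraic, there is a nonzero $d\in D$ with $w(d)>\gamma$. The polynomial $f$ of Proposition \ref{separate} is integral over $R$, so it belongs to $W_{\alpha,\gamma}$. However,
$$w_{\alpha,\gamma}(f)\leq w(f'(\alpha))+\gamma=\gamma-w(d)<0,$$
which is a contradiction.

i) $\Rightarrow$ iv). The valuation domains containing $R$ form a closed set which contains $Z$. Hence $K[X]\cap U$ is an overring of $R$.

iv) $\Rightarrow$ iii). Let $C$ be the set of extensions to $\oK(X)$ of the members of the patch closure of $Z$. It is closed, hence compact. Fix $(\alpha,d)$. For each $(F,n)$, the valuations satisfying \eqref{coveru} form an open subset of $C$, and these subsets are directed by Remark \ref{basic}(a). They cover $C$, by the implication i) $\Rightarrow$ iii) for the families $\{U\}$. So one of them equals $C$.
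\end{proof}

A finite union of sparse families is sparse. This gives the following consequence.

\begin{Cor}\label{finiteint}
If $D$ is Pr\"ufer, every finite intersection of Pr\"ufer domains between $D[X]$ and $K[X]$ is a Pr\"ufer domain.
\end{Cor}

\section{Sparse sets and integer-valued polynomials}\label{ivp}

\subsection{The main theorem}

\begin{Thm}\label{main}
Let $D$ be an integral domain and $S$ a nonempty subset of $D$. The following conditions are equivalent:
\begin{enumerate}[i)]
\item $\Int(S,D)$ is a Pr\"ufer domain.
\item $D$ is Pr\"ufer and $S$ is sparse over $D$.
\item $D$ is Pr\"ufer, and for every irreducible $q\in K[X]$, monic or not, there is $g\in K[X]$ such that $q(s)+q(s)^2g(s)\in D$ for all $s\in S$.
\end{enumerate}
If $D$ is integrally closed, the same holds for $\Int_K(S,\oD)$ and any nonempty $S\subseteq\oD$, with the values in iii) required to lie in $\oD$.
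\end{Thm}
\begin{proof}
Evaluation at an element $s\in S$ maps $\Int(S,D)$ onto $D$, so i) implies that $D$ is Pr\"ufer. Similarly, if $\Int_K(S,\oD)$ is Pr\"ufer, its image is a Pr\"ufer domain between $D[s]$ and $\oD\cap K(s)$. This image is then the integral closure of $D$ in $K(s)$, so the integrally closed domain $D$ is Pr\"ufer.

We may thus assume that $D$ is Pr\"ufer. The result now follows from Lemma \ref{translate} and Theorem \ref{general}.
\end{proof}

\begin{Rem}
The theorem settles the problem for all nonempty subsets $S$ of $K$. Evaluation shows again that $D$ must be Pr\"ufer, so assume that it is. If $\Int(S,D)\neq D$, then $\Int(S,D)$ contains a nonconstant polynomial of $D[X]$, say with leading coefficient $a$. For $s\in S$ the element $as$ is integral over $D$. Hence $aS\subseteq D$, and $\Int(S,D)\cong\Int(aS,D)$.

Note also that, by Corollary \ref{finiteint}, $\Int(S\cup S',D)$ is Pr\"ufer if and only if both $\Int(S,D)$ and $\Int(S',D)$ are.
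\end{Rem}

\subsection{Pseudo-monotone sequences}\label{local}

Let $w$ be a real valuation of $\oK$. Following \cite{Chab,Per}, a sequence $\{s_i\}$ is \emph{pseudo-monotone} in each of three cases:
\begin{itemize}
\item $w(s_{i+1}-s_i)$ is strictly increasing and bounded;
\item $w(s_{i+1}-s_i)$ is strictly decreasing;
\item $w(s_i-s_j)$ is a finite constant for $i\neq j$.
\end{itemize}
An element $\alpha$ is a \emph{pseudo-limit} if $w(s_i-\alpha)$ is, respectively, strictly increasing, strictly decreasing, or equal to that constant. In all three cases, after dropping the first term,
\begin{equation}\label{pm}
\sup_i w(s_i-\alpha)<\infty\quad\text{and}\quad w(s_i-s_j)=\min\{w(s_i-\alpha),w(s_j-\alpha)\}\ \text{ for }i\neq j.
\end{equation}
Conversely, a sequence satisfying \eqref{pm} has a subsequence on which $w(s_i-\alpha)$ is strictly monotone or constant. That subsequence is pseudo-monotone with pseudo-limit $\alpha$.

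The next proposition recovers Theorem \ref{ThmPer} and extends it to sets of algebraic elements.

\begin{Prop}\label{rankone}
Let $D=V$ be a rank one valuation domain, $w$ an extension of its valuation to $\oK$, and $S\subseteq\overline V$ a $G$-stable set. Then $S$ is sparse over $V$ if and only if no pseudo-monotone sequence in $S$ has a pseudo-limit in $\oK$ with respect to $w$.
\end{Prop}
\begin{proof}
Suppose that a sequence in $S$ satisfies \eqref{pm}. Choose $d$ with $w(d)>0$ and $w(d)>w(s_i-\alpha)$ for all $i$. The first ball in \eqref{cover} contains no $s_i$. By Remark \ref{basic}(d) and \eqref{pm}, each of the others contains at most one. So $S$ is not sparse.

Conversely, suppose that there is no such sequence, and fix $(\alpha,d)$ with $w(d)>0$. On the set $\{s\in S\mid w(s-\alpha)<w(d)\}$, the condition $w(s-s')>w(s-\alpha)$ defines an equivalence relation. A sequence of pairwise inequivalent elements would satisfy \eqref{pm}, so there is a finite set $F$ of representatives.

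For $t\in F$, the infimum of $w(s-t)$ over the class of $t$ is larger than $w(t-\alpha)$. Otherwise it would not be attained, and there would be a sequence with $w(s_i-t)$ strictly decreasing, that is, a pseudo-monotone sequence with pseudo-limit $t$. Hence \eqref{cover} holds for $w$ when $n$ is large. The other nontrivial valuations over $V$ are conjugate to $w$, and $S$ is $G$-stable, so Lemmas \ref{conj} and \ref{translate} finish the proof.
\end{proof}

\begin{Rem}
Theorem \ref{ThmPark} can also be read off from Theorem \ref{main}. Let $v$ be the valuation of $V$, and let $d\in V$ be a nonzero nonunit.

If $V$ has a prime $P$ of height one, choose a nonzero $d'\in V$ with $v_P(d')>v_P(d)$. A cover for $(\alpha,d')$ over $V_P$ satisfies the inequalities for $(\alpha,d)$ strictly, and strict inequalities lift from a coarsening. So it is a cover for $(\alpha,d)$ over $V$, and sparseness over $V_P$ implies sparseness over $V$.

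If there is no such prime, choose a nonzero $d'$ with $v(d')>nv(d)$ for all $n$. In a cover for $(0,d')$, every ball which meets $S$ has radius at least $v(d)$, so $S$ is finite modulo $d$. Thus a sparse set is precompact.

The converse implications are immediate.
\end{Rem}

\begin{Cor}\label{finchar}
Let $D$ be a Pr\"ufer domain in which every nonzero element lies in finitely many maximal ideals, and let $S\subseteq\oD$. Then $\Int_K(S,\oD)$ is Pr\"ufer if and only if $\Int_K(S,\overline{D_M})$ is Pr\"ufer for every maximal ideal $M$.
\end{Cor}
\begin{proof}
The rings $\Int_K(S,\overline{D_M})$ are overrings of $\Int_K(S,\oD)$, which gives one implication. For the other, every $w$ over $D$ with $w(d)>0$ is over $D_M$ for one of the finitely many $M$ containing $d$. Take the union of the corresponding sets $F$ and the largest of the integers $n$.
\end{proof}

For instance, let $S$ be a set of algebraic integers, closed under conjugation. Then $\Int_\Q(S,\overline\Z)$ is Pr\"ufer if and only if, for each prime $p$, no $p$-adic pseudo-monotone sequence in $S$ has a pseudo-limit in $\overline\Q$.

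\subsection{Elements of bounded degree and algebras}

Let $\Lambda_r$ be the set of elements of $\oD$ of degree at most $r$ over $K$. Condition ii) below is a way of writing the condition of Theorem \ref{ThmLoper}. The fact that $\Int_K(\Lambda_r,\oD)$ is Pr\"ufer under Loper's condition is proved differently in \cite{PW}.

\begin{Prop}\label{bounded}
For a Pr\"ufer domain $D$ the following conditions are equivalent:
\begin{enumerate}[i)]
\item $\Int(D)$ is Pr\"ufer.
\item For every nonzero $d\in D$, the cardinalities $|D_M/dD_M|$, $M$ maximal, have a finite bound.
\item $\Lambda_r$ is uniformly precompact for every $r\geq1$.
\end{enumerate}
\end{Prop}
\begin{proof}
i) $\Rightarrow$ ii). Let $(F,n)$ be a cover of $S=D$ for $(0,d)$. Let $M\ni d$, and let $w$ extend the valuation of $D_M$. For each $s\in D$ with $w(s)<w(d)$, some $t\in F$ satisfies $w(s-t)>w(t)=w(s)$. So $D_M$ has at most $|F|$ values below $w(d)$, and $D/M$ has at most $|F|$ nonzero elements. Thus $|D_M/dD_M|\leq(|F|+1)^{|F|}$.

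ii) $\Rightarrow$ iii). We use the pigeonhole argument of Siegel's lemma. Let $N$ be a bound for $d$, and choose $m\geq1$ with $2^{m+1}>N^{2r}$. Let $F$ consist of $0$ and of the roots of the nonzero polynomials
$$g=\sum_{j=0}^m\sum_{i=0}^{m-1}\varepsilon_{ij}d^iX^j,\qquad \varepsilon_{ij}\in\{0,1,-1\}.$$
Let $s\in\Lambda_r$ and let $w$ be over $D$. If $w(d)=0$, then $s\in B_w(0,w(d))$. So assume that $w(d)>0$, and let $M$ be a maximal ideal containing the center of $w$.

The ring $E=D_M[s]\subseteq W$ is generated by $r$ elements as a $D_M$-module, so
$$|E/d^{2m}E|\leq N^{2mr}<2^{m(m+1)}.$$
Hence two different choices of $\varepsilon_{ij}\in\{0,1\}$ give polynomials whose values at $s$ are congruent modulo $d^{2m}E$. Their difference $g$ has the form above and satisfies $w(g(s))\geq2m\,w(d)$. Since $w(d)>0$, some coefficient of $g$ has value less than $m\,w(d)$. Factor
$$g=c\prod_{w(t)\geq0}(X-t)\prod_{w(t)<0}(1-X/t).$$
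By Gauss's lemma $w(c)<m\,w(d)$, and the factors of the second product are units at $s$. So $\sum_{w(t)\geq0}w(s-t)>m\,w(d)$. The sum has at most $m$ terms, so $w(s-t)>w(d)$ for some $t\in F$.

iii) $\Rightarrow$ i). Take $r=1$ and apply Theorem \ref{main}.
\end{proof}

Now let $D$ be integrally closed, and let $A\neq0$ be a torsion-free $D$-algebra, possibly noncommutative, which is finitely generated as a $D$-module. For a nonempty $S\subseteq A$ put $\Int_K(S,A)=\{f\in K[X]\mid f(S)\subseteq A\}$. Let $\Omega_S\subseteq\oD$ be the set of roots of the minimal polynomials of the elements of $S$. An element $f(s)$ of $K\otimes_DA$ is integral over $D$ exactly when $f(\Omega_{\{s\}})\subseteq\oD$.

Peruginelli and Werner \cite{PW} decided when $\Int_K(S,A)$ is Pr\"ufer for finite $S$ and for $S=A$. They conjectured that, if $\Int(D)$ is Pr\"ufer, then $\Int_K(A,A)$ is Pr\"ufer as soon as it is integrally closed. The next result treats all subsets and proves the conjecture. The reduction to single elements in 1) is from \cite{PW}. The proof of 2) adapts an argument given in \cite{PW14} for domains with finite residue rings.

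\begin{Cor}\label{algebras}
With this notation:
\begin{enumerate}[1)]
\item $\Int_K(S,A)$ is Pr\"ufer if and only if $D$ is Pr\"ufer, $\Omega_S$ is sparse over $D$, and $A\cap K[s]$ is the integral closure of $D$ in $K[s]$ for each $s\in S$.
\item If $\Int(D)$ is Pr\"ufer, the integral closure of $\Int_K(S,A)$ is the Pr\"ufer domain $\Int_K(\Omega_S,\oD)$. In this case $\Int_K(S,A)$ is Pr\"ufer if and only if it is integrally closed.
\end{enumerate}
\end{Cor}
\begin{proof}
1) Suppose that $\Int_K(S,A)$ is Pr\"ufer. Then its overring $\Int_K(\{s\},A)$ is integrally closed. If $\Phi(f(s))=0$ for a monic $\Phi\in D[X]$, then $\Phi(f)$ belongs to this overring, and hence so does $f$. This is the condition on $A\cap K[s]$. Whenever that condition holds for all $s\in S$, we have $\Int_K(S,A)=\Int_K(\Omega_S,\oD)$. Both implications now follow from Theorem \ref{main}.

2) Let $r=\dim_K(K\otimes_DA)$. As $\Omega_S\subseteq\Lambda_r$, Proposition \ref{bounded} and Theorem \ref{main} show that $\Int_K(\Omega_S,\oD)$ is Pr\"ufer. It contains $\Int_K(S,A)$, so it remains to show that each of its elements $f$ is integral over $\Int_K(S,A)$.

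Choose $d\neq0$ in $D$ with $df^i\in D[X]$ for $0\leq i<r$. Let $N$ be a bound for the numbers $|D_M/dD_M|$, and put $a=N^r$ and $\Phi=X^{a+a!}-X^a$. For $s\in S$, the ring $E=D[f(s)]$ is generated as a $D$-module by the $f(s)^i$ with $0\leq i<r$. So $dE\subseteq A$, and each ring $E_M/dE_M$ has at most $a$ elements. The polynomial $\Phi$ vanishes identically on such a ring. Since this holds for every $M$, we get $\Phi(f(s))\in dE\subseteq A$. Therefore $\Phi(f)\in\Int_K(S,A)$, and $f$ is integral.
\end{proof}

\section{The Pr\"ufer property is not local}\label{examples}

We show that Corollary \ref{finchar} fails for almost Dedekind domains. We also show that, even for such domains, sparseness cannot be replaced by uniform precompactness.

Let $c,\pi,y_1,y_2,\dots$ be indeterminates, and put
$$k=\Q(c),\qquad K=k(\pi,y_1,y_2,\dots),\qquad S=\{y_1,y_2,\dots\}.$$
Let $v$ be the order valuation of the field $L=\bigcup_mk((\pi^{1/m}))$. As $\Q[[\pi]]$ is uncountable, it contains elements $z_1,z_2,\dots$ which are algebraically independent over $\Q(\pi)$. They remain so over $k(\pi)$, because $c$ is transcendental over $\Q((\pi))$.

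Fix a sequence of elements $a_j\in\bigcup_mk[\pi^{1/m}]$ with $v(a_j)<1$. For $1\leq j\leq\infty$, define a $k(\pi)$-embedding $\iota_j\colon K\to L$ by
$$\iota_j(y_i)=\pi^iz_i\quad(i\neq j),\qquad \iota_j(y_j)=a_j+\pi^jz_j\quad(j<\infty).$$
The valuation $v_j=v\circ\iota_j$ is discrete, with residue field $k$. Its ring is denoted by $V_j$. These rings are distinct, since $v_j(y_j)<v_j(\pi)$ for finite $j$, while $v_l(y_j)\geq v_l(\pi)$ for $l\neq j$. For each $x\in K$ we have $\iota_j(x)=\iota_\infty(x)$ for all large $j$. In particular $\sup_jv_j(d)<\infty$ for $d\neq0$. Put
$$D=\bigcap_{1\leq j\leq\infty}V_j\supseteq k[\pi,y_1,y_2,\dots].$$

\begin{Lemma}\label{construction}
The ring $D$ is an almost Dedekind domain, and its localizations at maximal ideals are the rings $V_j$, $1\leq j\leq\infty$. For all $j$ and all $e\geq1$, the set $S$ meets at most $e+1$ classes modulo $\pi^eV_j$. In particular, every $\Int(S,V_j)$ is Pr\"ufer.
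\end{Lemma}
\begin{proof}
We use the classical argument for formally real residue fields (cf.\ \cite{GilmPrufer,Roq}). For $x\in K$, the elements $1/(1+x^2)$, $x/(1+x^2)$ and $x^2/(1+x^2)$ belong to every $V_j$. So $D+xD$ is invertible, and $D$ is Pr\"ufer. The center $M_j$ of $V_j$ is maximal, because $D/M_j=k$, and $D_{M_j}=V_j$.

Suppose that an ideal $J$ lies in no $M_j$. An element of $J\setminus M_\infty$ lies outside $M_j$ for all large $j$. Hence some finitely generated ideal $I\subseteq J$ lies in no $M_j$. Then $I^{-1}\subseteq\bigcap_jV_j=D$, so $I=D$. Thus the $M_j$ are all the maximal ideals.

Finally, $y_i\in\pi^eV_j$ whenever $i\geq e$ and $i\neq j$. This gives the bound, and shows that $S$ is precompact in $V_j$.
\end{proof}

\begin{Thm}\label{notlocal}
Let $D$, $D'$ and $D''$ be the almost Dedekind domains obtained, respectively, from
$$a_j=c,\qquad a_j=c+j,\qquad a_j=\sum_{l=1}^j\pi^{1-2^{-l}}.$$
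\begin{enumerate}[1)]
\item $\Int(S,D)$ is Pr\"ufer and $\Int(S,D')$ is not.
\item There is a bijection $M\mapsto M'$ between the maximal ideals of $D$ and $D'$ with the following property: for each $M$, an automorphism of $K$ fixing $S$ pointwise maps $D_M$ onto $D'_{M'}$.
\item $\Int(S,D'')$ is Pr\"ufer, although $S$ is not uniformly precompact over $D''$.
\end{enumerate}
\end{Thm}
\begin{proof}
By Lemma \ref{construction}, the nontrivial valuations of $\oK$ over each of these domains are the extensions of the corresponding $v_j$.

1) Let $a_j=c$. Given $d\neq0$, choose an integer $e\geq\sup_jv_j(d)$. For $i>e$ we have $v_j(y_i)>e$ if $j\neq i$, and $v_i(y_i-c)>e$. So the set $F=\{0,c,y_1,\dots,y_e\}$ shows that $S$ is uniformly precompact. By Theorem \ref{main}, $\Int(S,D)$ is Pr\"ufer.

Now let $a_j=c+j$ and $f\in\Int(S,D')$. Let $g\in k((\pi))[X]$ be obtained by applying $\iota_\infty$ to the coefficients of $f$. For all large $j$,
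$$g(c+j+\pi^jz_j)=\iota_j(f(y_j))\in k[[\pi]].$$
The differences of the points $c+j+\pi^jz_j$ are units, so Lagrange interpolation gives $g\in k[[\pi]][X]$. Thus $V_\infty[X]$ is an overring of $\Int(S,D')$. A polynomial ring over a DVR is not Pr\"ufer, so neither is $\Int(S,D')$.

2) The ring $V_\infty$ is the same in both constructions. For finite $j$, consider the substitution $c\mapsto c+j$. It defines an automorphism $\sigma$ of $K$ fixing $\pi$ and the $y_i$. It also defines an automorphism $\rho$ of $L$, acting on coefficients, which preserves $v$ and fixes the $z_i$. The embeddings $\iota_j,\iota'_j$ of the two constructions satisfy $\iota'_j\circ\sigma=\rho\circ\iota_j$. Hence $\sigma(V_j)=V'_j$.

3) We first claim that for each $\alpha\in\oK$ there is $l\geq1$ such that
\begin{equation}\label{far}
w(y_j-\alpha)\leq1-2^{-l}\qquad\text{whenever $l<j<\infty$ and $w$ extends $v_j$.}
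\end{equation}
Choose $l$ so large that $\alpha$ has degree less than $2^l$ over $k(\pi,y_1,\dots,y_l)$. The valuation $w$ is induced by an embedding $\iota$ of $\oK$, extending $\iota_j$, into the algebraically closed field $\bigcup_m\overline k((\pi^{1/m}))$. For $j>l$, the element $\iota(\alpha)$ has degree less than $2^l$ over $\overline k((\pi))$. By Puiseux's theorem it belongs to $\overline k((\pi^{1/m}))$ for some $m<2^l$. So the exponent $1-2^{-l}$ occurs in $\iota(y_j)$ but not in $\iota(\alpha)$, which proves \eqref{far}.

Apply \eqref{far} to the elements of a finite set $F$. For large $j$, it shows that $y_j\notin B_w(t,w(\pi))$ for all $t\in F$. Hence $S$ is not uniformly precompact.

To prove that $S$ is sparse, fix $(\alpha,d)$. Take $l$ as in \eqref{far} and an integer $e\geq\max\{l,2\sup_jv_j(d)\}$. Let $F$ consist of $0,y_1,\dots,y_e$ and of the roots in $\oK$ of the minimal polynomial of $a_l$ over $k(\pi)$, with $\alpha$ removed. Let $n=2^{l+1}e$.

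Consider $y_i\in S$ and an extension $w$ of $v_j$. If $i\leq e$ or $i\neq j$, then $w(y_i-t)\geq2w(d)$ for some $t\in\{0,y_1,\dots,y_e\}$, and Remark \ref{basic}(c) applies. If $i=j>e$, take the root $t$ with $\iota(t)=a_l$. Then $w(y_j-t)=1-2^{-l-1}$. By \eqref{far}, we get $w(t-\alpha)=w(y_j-\alpha)\leq1-2^{-l}$. So $t\in F$ and
$$w(y_j-t)\geq w(t-\alpha)+2^{-l-1}\geq w(t-\alpha)+\frac{w(d)}{n}.$$
Thus $S$ is sparse over $D''$, and $\Int(S,D'')$ is Pr\"ufer by Theorem \ref{main}.
\end{proof}

By 1) and 2), no condition on the family of isomorphism classes of the pairs $(D_M,S)$ can characterize the Pr\"ufer property of $\Int(S,D)$. This includes all bounds on ramification, on residue fields and on the number of classes of $S$. By 3), the pseudo-convergent sequences of transcendental type used in \cite{LW} reappear as limits over varying maximal ideals, even when every localization is discrete.

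\end{document}
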